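\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm, amsmath, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}

\title{Circle graphs need $\omega+\Theta(\log\omega)$ permutation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that $\omega+\Theta(\log\omega)$ parts are needed, in the worst case, to partition a circle graph with clique number $\omega$ into permutation graphs. This answers a question of Davies and McCarty. We also solve the corresponding problem asymptotically for perfect graphs, and up to a constant factor for every hereditary class.
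\end{abstract}

\section{Introduction}

Our main theorem is a lower bound.

\begin{theorem}\label{main-perm}
For every positive integer $\omega$, there is a circle graph with clique number $\omega$ such that every partition of its vertex set into sets that induce permutation graphs has more than $\omega+\ln\omega-3$ parts.
\end{theorem}

\noindent Davies and McCarty~\cite[Lemma~4 and Proposition~7]{DM} proved that
\begin{equation}\label{eq:DM}
\omega+2\lceil 2\log_2\omega\rceil+8
\end{equation}
parts always suffice, and they asked for the asymptotics of the optimal number. Theorem~\ref{main-perm} shows that their bound has the correct first term, and that its second term has the correct order.

For a class of graphs $\C$, let $f_\C(\omega)$ be the least $q$ such that every circle graph with clique number at most $\omega$ has a vertex partition into at most $q$ sets that induce graphs in $\C$. Permutation graphs are perfect (see~\cite{Golumbic}). Allowing all perfect graphs as parts turns out to make no asymptotic difference.

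\begin{theorem}\label{main-perfect}
If $\C$ is the class of perfect graphs, then $f_\C(\omega)\geq\omega-O(\omega/\log\omega)$. Hence $f_\C(\omega)=(1+o(1))\omega$.
\end{theorem}

\noindent We also determine the order of $f_\C$ for every class $\C$ that is \textit{hereditary}, meaning closed under isomorphism and induced subgraphs. If such a class contains all circle graphs then $f_\C=1$, and if it omits an edgeless graph then $f_\C$ is infinite. Only two other behaviours occur.

\begin{theorem}\label{main-classes}
Let $\C$ be a hereditary class that contains every edgeless graph but not every circle graph. If $\C$ contains every permutation graph, then $f_\C(\omega)=\Theta(\omega)$. Otherwise $f_\C(\omega)=\Theta(\omega\log\omega)$.
\end{theorem}

\noindent So permutation graphs form the unique minimal hereditary class for which a linear bound holds. For example, parts that are cographs, chordal graphs or distance-hereditary graphs save only a constant factor over a proper colouring.

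These problems come from the study of the chromatic number of circle graphs. Gy\'arf\'as~\cite{Gyarfas} bounded it by a function of the clique number, and \eqref{eq:DM} gave the first polynomial bound. Davies~\cite{Davies} later proved that
\begin{equation}\label{eq:Davies}
2\omega\log_2\omega+2\omega\log_2\log_2\omega+10\omega
\end{equation}
colours suffice. Improving a construction of Kostochka~\cite{Kostochka}, he also found circle graphs that need $\omega(\ln\omega-2)$ colours. Those graphs need $\ln\omega-2$ perfect parts, and we know of no better earlier lower bound for Theorem~\ref{main-perm} or Theorem~\ref{main-perfect}.

Our results do not reach the main open problem in this direction. Davies, Krawczyk, McCarty, and Walczak~\cite{DKMW} conjectured that the chromatic number of grounded segment graphs is bounded by a polynomial in the clique number, and the same question is open for outerstring graphs. We were unable to settle either.

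The construction of Davies~\cite{Davies} is a building block in all three proofs, and we reprove the properties of it that we need. The statements we prove are vertex-Ramsey theorems in the sense of Folkman~\cite{Folkman}, with the host graph required to be a circle graph. Apart from \eqref{eq:DM}, \eqref{eq:Davies} and the perfection of permutation graphs, the only outside result we use is the Marcus--Tardos theorem~\cite{MT}, and only for Theorem~\ref{main-classes}.

\section{Preliminaries}

An \textit{interval system} consists of a finite set of bounded open intervals of $\mathbb{R}$ and a finite, possibly empty, set of points called \textit{sites}. We allow intervals to share ends. Intervals $(a,b)$ and $(c,d)$ with $a\leq c$ \textit{overlap} if $a<c<b<d$. In particular, intervals with a common end do not overlap. The \textit{overlap graph} of a system has the intervals as its vertices and the overlapping pairs as its edges. We apply graph terminology to a system through its overlap graph. A \textit{$q$-colouring} is any map from the intervals to $\{1,\ldots,q\}$; it need not be proper.

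The \textit{circle graphs} are the overlap graphs of systems in which no two intervals share an end. Shared ends give nothing more. Indeed, for small $\epsilon>0$, replace each interval $(a,b)$ by
\[
\Bigl(a+\frac{\epsilon}{b-a},\ b-\frac{\epsilon}{b-a}\Bigr).
\]
Two intervals that shared an end become nested or disjoint, with distinct ends, and the overlap graph is unchanged. We call this \textit{separating the ends}.

A \textit{copy} of a system is its image under an increasing bijection of $\mathbb{R}$. The \textit{range} of a system is the smallest closed interval containing its ends and sites. Systems are \textit{side by side} if their ranges are pairwise disjoint. A \textit{gap} of a system is a component of the set obtained from $\mathbb{R}$ by deleting the ends of its intervals.

A \textit{permutation graph} is the overlap graph of a system whose intervals all contain a common point. Equivalently, it is the overlap graph of $\{(i,h+\pi(i)):1\leq i\leq h\}$ for some $h$ and some permutation $\pi$ of $\{1,\ldots,h\}$.

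The \textit{subdivided claw} is obtained from $K_{1,3}$ by subdividing each edge once. It is not a permutation graph. To see this, note that three pairwise non-overlapping intervals with a common point are nested, say $I_1\subset I_2\subset I_3$. Then every path from $I_1$ to $I_3$ contains $I_2$ or a neighbour of $I_2$. The three leaves of the subdivided claw do not have this property in any order.

We now recall the construction of Davies, in a slightly more general form. For a positive integer $k$, put
\[
\lambda(k)=k(\ln(k+1)-2).
\]
For an integer $n>k$, let $\F_k$ be the set of intervals $(a,b)$ with integer ends such that $1\leq a<b\leq n$ and $2\leq b-a\leq k$. Give $(a,b)$ the \textit{weight} $\lfloor k/(b-a)\rfloor$. There are at least $n-k$ intervals of each length from $2$ to $k$. Writing $H_k=\sum_{j=1}^k 1/j>\ln(k+1)$, we have
\[
\sum_{j=2}^k\Bigl\lfloor\frac kj\Bigr\rfloor\geq\sum_{j=2}^k\frac{k+1-j}{j}=k(H_k-2)+H_k>\lambda(k).
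\]
We may therefore fix $n=n(k)$ so large that the total weight $W$ of $\F_k$ satisfies
\begin{equation}\label{eq:weight}
W>n\lambda(k).
\end{equation}

Let $P_1,\ldots,P_k$ be permutation graphs, where $P_w$ has clique number $w$. The \textit{blow-up} of $\F_k$ by these graphs is defined as follows. First separate the ends. Then replace each interval $I$, of weight $w$ say, by a \textit{bundle} of intervals that induces $P_w$, with left ends very close to the left end of $I$ and right ends very close to the right end of $I$. We do this so that all ends are distinct and lie within $1/4$ of the original integers. Two intervals in different bundles overlap exactly when the corresponding members of $\F_k$ do.

\begin{lemma}\label{lemma:blowup}
Every blow-up of $\F_k$ has clique number at most $k$.
\end{lemma}

\begin{proof}
Consider a clique that meets $t\geq1$ bundles. The corresponding members of $\F_k$ pairwise overlap, so their ends are distinct, and each of them contains one end of each of the other $t-1$. Thus each has length at least $t$ and weight at most $k/t$. So the clique has size at most $k$.
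\end{proof}

Let $\D_k$ be the blow-up of $\F_k$ by complete graphs, with sites at $\frac32,\frac52,\ldots,n-\frac12$. It has $W$ intervals, and each of them contains at most $k$ sites.

\begin{lemma}\label{lemma:base}
The chromatic number of $\D_k$ is greater than $\lambda(k)$. Moreover, if $\D_k$ is coloured so that every colour class is perfect, then some site lies in intervals of more than $\ln(k+1)-2$ different colours.
\end{lemma}

\begin{proof}
Consider a stable set, and let $U$ be the set of sites that lie in at least one of its intervals. These intervals belong to different bundles. So the sets of sites that they contain are distinct subsets of $U$, each of size at least two, and any two of them are nested or disjoint. Such a family has at most $|U|$ members. In particular every stable set has size at most $n$, and the first statement follows from~\eqref{eq:weight}.

Now suppose that every colour class is perfect and that every site lies in intervals of at most $t$ colours. Let $U_c$ be the set of sites that lie in an interval of colour $c$. By Lemma~\ref{lemma:blowup}, the class of colour $c$ is a union of $k$ stable sets, so it has at most $k|U_c|$ members. Hence
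\[
W\leq k\sum_c|U_c|\leq ktn,
\]
and \eqref{eq:weight} gives $t>\ln(k+1)-2$.
\end{proof}

The next lemma is the usual pigeonhole argument for iterated substitution. It lets us find a single colour in every gap of a given system.

\begin{lemma}\label{lemma:nest}
Let $\J$ be an interval system, considered without sites, and let $q$ be a positive integer. There is a system $\N$ with the same clique number as $\J$ and with at least one site, such that the following holds. Whenever the sites of $\N$ are coloured with $q$ colours, there are a copy $\J'$ of $\J$ in $\N$ and a colour $c$ such that every gap of $\J'$ contains a site of colour $c$.
\end{lemma}

\begin{proof}
Let $\N_0$ have one site and no intervals. For $i\geq1$, obtain $\N_i$ from a copy of $\J$ by placing a copy of $\N_{i-1}$ with its range inside each gap. Intervals from different copies of $\J$ do not overlap, so $\N=\N_q$ has the same clique number as $\J$.

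Colour the sites of $\N$ with $q$ colours. Let $i$ be least such that, for one of the copies of $\N_i$ used in the construction, at most $i$ colours appear on its sites. Such an $i$ exists because $q$ is a candidate, and $i\geq1$ because $\N_0$ has a site. Let $\J'$ be the outermost copy of $\J$ in this copy of $\N_i$. By minimality, each copy of $\N_{i-1}$ placed in a gap of $\J'$ has at least $i$ colours on its sites. So these copies all have the same set of colours, and any member of that set serves as $c$.
\end{proof}

We need one more operation. Let $\J$ be a system with at least one site, and let $m$ be a positive integer. We construct a system $\J^{(m)}$ as follows.
\begin{itemize}
\item[(1)] Take a copy $R$ of $\J$, called the \textit{right copy}.
\item[(2)] For each site $s$ of $R$, take $m$ further copies of $\J$, called the \textit{left copies of $s$}. Place all of these side by side to the left of $R$, so that whenever $s<s'$, the left copies of $s'$ lie to the left of those of $s$.
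\item[(3)] For each site $s$ of $R$ and each site $x$ of a left copy of $s$, add the interval $(x,s)$. These intervals are the \textit{links} of $\J^{(m)}$.
\end{itemize}
The sites of $\J^{(m)}$ are the sites of all the copies. By~(2), any two links are nested, so the links form a stable set. Thus every clique of $\J^{(m)}$ consists of at most one link together with a clique in a single copy of $\J$. Observe also that an interval of a copy overlaps a link exactly when it contains an end of that link.

\section{Permutation graphs}

Theorem~\ref{main-perm} follows from the next proposition, after adding a disjoint clique of size $\omega$. (The theorem is trivial when $\omega+\ln\omega-3<1$.)

\begin{proposition}\label{prop:perm}
Let $\omega$ and $q$ be positive integers with $q\leq\omega+\ln\omega-3$. There is an interval system with clique number at most $\omega$ such that, in every $q$-colouring, some colour class is imperfect or contains an induced subdivided claw.
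\end{proposition}

\begin{proof}
Note that $\omega\geq3$, and put $k=\lfloor\omega/2\rfloor$. Let $\I_0$ consist of $\omega q+1$ copies of $\D_k$ side by side, and let
\[
\I_{j+1}=\I_j^{(2q+1)}\qquad\text{for }0\leq j<\omega.
\]
We show that $\I_\omega$ is the required system. Call an interval of $\I_\omega$ \textit{short} if it belongs to one of the copies of $\D_k$ used in the construction. Every other interval was added as a link at some stage, so both of its ends are sites.

\begin{claim}
The clique number of $\I_\omega$ is at most $\omega$.
\end{claim}

\begin{proof}
By induction on $j$, a clique of $\I_j$ with no short interval has size at most $j$. Now consider a clique of $\I_\omega$ that contains a short interval $z$. Its short intervals lie in one copy of $\D_k$, so there are at most $k$ of them by Lemma~\ref{lemma:blowup}. Each of its other intervals overlaps $z$, and so has an end at a site in $z$. No two of them share an end, and $z$ contains at most $k$ sites. So the clique has size at most $2k\leq\omega$.
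\end{proof}

Suppose that $\I_\omega$ has a $q$-colouring in which every colour class is perfect and has no induced subdivided claw. Let $\J$ be one of the copies of some $\I_j$ used in the construction. For a site $s$ of $\J$, let $A_\J(s)$ be the set of colours that appear on no interval of $\J$ containing $s$. These sets can only grow when we pass from $\J$ to one of the copies from which it is built.

\begin{claim}\label{claim:absent}
For each $i\in\{0,\ldots,\omega\}$, there is a copy $\J$ of $\I_{\omega-i}$ such that $|A_\J(s)|\geq i$ for all but at most $iq$ sites $s$ of $\J$.
\end{claim}

\begin{proof}
For $i=0$ take $\J=\I_\omega$. Suppose that $\J$ satisfies the claim for some $i<\omega$. It suffices to find a left or right copy $\J'$ in $\J$ such that $|A_{\J'}(s)|>|A_\J(s)|$ for all but at most $q$ sites $s$ of $\J'$. In what follows, ``link'' refers only to the links added in the last step of the construction of $\J$.

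First suppose that there is a left copy $L$ in which no interval overlaps a link of its own colour. For each site $x$ of $L$, let $c(x)$ be the colour of the unique link with left end $x$. Every interval of $L$ that contains $x$ overlaps this link, so $c(x)\in A_L(x)$. This link also contains every site $x'>x$ of $L$, so $c(x)\notin A_\J(x')$ for all such $x'$. Hence, for each colour $c$, at most one site $x$ of $L$ satisfies $c(x)=c\in A_\J(x)$. So all but at most $q$ sites $x$ of $L$ satisfy $c(x)\in A_L(x)\setminus A_\J(x)$, and we take $\J'=L$.

We may now assume that every left copy contains an interval that overlaps a link of its own colour. Let $s$ be a site of the right copy $R$. It has $2q+1$ left copies, so three of them give the same colour, which we call $c(s)$. Thus there are intervals $u_1,u_2,u_3$ in distinct left copies of $s$ and links $a_1,a_2,a_3$ with right end $s$, all of colour $c(s)$, such that $u_l$ overlaps $a_l$ for each $l$. No other pair among these six intervals overlaps. An interval of $R$ that contains $s$ overlaps all of $a_1,a_2,a_3$ and none of $u_1,u_2,u_3$. If it had colour $c(s)$, it would be the centre of a monochromatic induced subdivided claw. So $c(s)\in A_R(s)$.

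The link $a_1$ contains every site $s'<s$ of $R$, so $c(s)\notin A_\J(s')$ for all such $s'$. As before, for each colour $c$, at most one site $s$ of $R$ satisfies $c(s)=c\in A_\J(s)$. So all but at most $q$ sites $s$ of $R$ satisfy $c(s)\in A_R(s)\setminus A_\J(s)$, and we take $\J'=R$.
\end{proof}

Apply Claim~\ref{claim:absent} with $i=\omega$. The resulting copy of $\I_0$ has at most $\omega q$ exceptional sites, so one of its $\omega q+1$ copies of $\D_k$ has none. Every site of that copy of $\D_k$ lies in its intervals of at most $q-\omega$ colours. By Lemma~\ref{lemma:base},
\[
q-\omega>\ln(k+1)-2\geq\ln(\omega/2)-2>\ln\omega-3,
\]
contrary to the hypothesis on $q$.
\end{proof}

\section{Perfect graphs}

The links added at two stages of the previous construction induce a bipartite graph, so one perfect colour class can absorb both stages. To avoid losing a factor of two, we arrange the links in the pattern of $\D_k$. This prevents the colours that are stable sets from covering all of them.

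\begin{proposition}\label{prop:perfect}
Let $k$ and $q$ be positive integers with $q\leq\lambda(k)$. There is an interval system with clique number at most $k+q$ such that every $q$-colouring has a monochromatic induced cycle of length five.
\end{proposition}

\begin{proof}
Call a colour \textit{active} if two overlapping intervals receive it. For $a=0,\ldots,q$, we construct a system $\K_a$ with clique number at most $k+a$ such that every $q$-colouring of $\K_a$ with at most $a$ active colours has a monochromatic induced $5$-cycle. Then $\K_q$ proves the proposition. By Lemmas~\ref{lemma:blowup} and~\ref{lemma:base} we can take $\K_0=\D_k$, since it has no proper $q$-colouring.

Let $a\geq1$, and let $\N$ be given by Lemma~\ref{lemma:nest} for $\K_{a-1}$ and $q$. For each interval $I$ of $\D_k$, take a copy $B_I$ of $\N^{(1)}$ whose left copies all lie very close to the left end of $I$, and whose right copy lies very close to the right end of $I$. Let $\K_a$ be the union of the systems $B_I$. For distinct $I$ and $I'$, a link of $B_I$ overlaps a link of $B_{I'}$ exactly when $I$ overlaps $I'$, and there are no other overlaps between $B_I$ and $B_{I'}$. So a clique consisting of links has size at most $k$. Any other clique lies in a single $B_I$, and has size at most $(k+a-1)+1$.

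Suppose that a $q$-colouring of $\K_a$ has at most $a$ active colours and no monochromatic induced $5$-cycle. By induction, at least $a$ colours are active within each copy of $\K_{a-1}$. So every copy of $\K_{a-1}$ contains two overlapping intervals of each active colour.

If every $B_I$ had a link whose colour is not active, then choosing one such link from each would give a proper $q$-colouring of $\D_k$. So we can fix $I$ such that all links of $B_I$ have active colours. Let $R$ be the right copy of $B_I$.

\begin{claim}
For each site $s$ of $R$, there is a monochromatic induced path on four vertices whose ends are links with right end $s$, and whose two middle vertices belong to the left copy of $s$.
\end{claim}

\begin{proof}
Give each site $x$ of the left copy of $s$ the colour of the link $(x,s)$. By Lemma~\ref{lemma:nest}, this left copy contains a copy of $\K_{a-1}$ with a site of one colour $c$ in every gap. The colour $c$ is active, so this copy of $\K_{a-1}$ has intervals $(u_1,u_2)$ and $(v_1,v_2)$ of colour $c$ with $u_1<v_1<u_2<v_2$. Choose sites $x\in(u_1,v_1)$ and $y\in(u_2,v_2)$ of colour $c$. Then $(x,s)$, $(u_1,u_2)$, $(v_1,v_2)$, $(y,s)$ is the required path.
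\end{proof}

Give each site $s$ of $R$ the colour of such a path. By Lemma~\ref{lemma:nest} again, $R$ contains a copy of $\K_{a-1}$ with a site of one colour $c$ in every gap. As $c$ is active, this copy has an interval $z$ of colour $c$. The interval $z$ contains a gap, and hence a site $s$ of colour $c$. So $z$ overlaps the two ends of the path chosen for $s$, and is disjoint from its two middle vertices. This gives a monochromatic induced $5$-cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-perfect}]
Let $k=\lceil2\omega/\ln\omega\rceil$ and $q=\omega-k$. For large $\omega$ we have $1\leq q\leq\omega\leq\lambda(k)$. A $5$-cycle is not perfect, so Proposition~\ref{prop:perfect} gives $f_\C(\omega)>\omega-k$. The matching upper bound is~\eqref{eq:DM}.
\end{proof}

\section{Hereditary classes}

The upper bounds in Theorem~\ref{main-classes} are \eqref{eq:DM} and \eqref{eq:Davies}. The lower bounds follow from the two propositions in this section, applied to a circle graph or a permutation graph, respectively, that is not in $\C$.

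\begin{proposition}\label{prop:circle}
For every circle graph $H$ on $h$ vertices and every positive integer $q$, there is an interval system with clique number at most $hq$ such that every $q$-colouring has a monochromatic induced subgraph isomorphic to $H$.
\end{proposition}

\begin{proof}
We prove a more general statement by induction on $m$. Let $\HH_1,\ldots,\HH_q$ be systems, each without sites or shared ends, that have $m$ intervals in total. Then there is a system with clique number at most $m$ such that every $q$-colouring contains, for some $c$, a copy of $\HH_c$ in colour $c$.

If some $\HH_c$ is empty, there is nothing to prove. Otherwise, let $\HH_c^-$ be obtained from $\HH_c$ by deleting the interval $I_c$ with the leftmost end. Let $\J_c$ be the system given by induction when $\HH_c$ is replaced by $\HH_c^-$. Let $\J$ consist of copies of $\J_1,\ldots,\J_q$ side by side, and let $\N$ be given by Lemma~\ref{lemma:nest} for $\J$ and $q$. Choose a point $p$ to the left of the range of $\N$, and add the interval $(p,s)$ for every site $s$ of $\N$. The added intervals form a stable set, so the resulting system has clique number at most $m$.

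Take a $q$-colouring of this system, and give each site $s$ the colour of $(p,s)$. By Lemma~\ref{lemma:nest}, there are a copy $\J'$ of $\J$ and a colour $c$ that appears on a site in every gap of $\J'$. Consider the copy of $\J_c$ in $\J'$. If it contains a copy of $\HH_{c'}$ in colour $c'$ for some $c'\neq c$, we are done. Otherwise it contains a copy $\HH'$ of $\HH_c^-$ in colour $c$. Every gap of $\HH'$ contains a gap of $\J'$, and hence a site of colour $c$. Choose such a site $s$ in the gap that corresponds to the position of the right end of $I_c$. Then $\HH'$ together with $(p,s)$ is a copy of $\HH_c$ in colour $c$.
\end{proof}

For the last proposition we use the theorem of Marcus and Tardos~\cite{MT} in the following form. For every permutation $\sigma$ of $\{1,\ldots,t\}$ there is a constant $C>0$ such that, whenever $S\subseteq\{1,\ldots,n\}^2$ and $|S|>Cn$, there are $a_1<\cdots<a_t$ and $b_1<\cdots<b_t$ with $(a_i,b_{\sigma(i)})\in S$ for all $i$. The next lemma is a known consequence (see Klazar and Marcus~\cite{KM}), and we include its short proof.

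\begin{lemma}\label{lemma:MT}
For every permutation graph $H$ there is a constant $C>0$ such that every set of more than $Cn$ intervals with ends in $\{1,\ldots,n\}$ has an induced subgraph isomorphic to $H$.
\end{lemma}

\begin{proof}
Let $H$ be the overlap graph of $\{(i,h+\pi(i)):1\leq i\leq h\}$. Define $\sigma(i)=\pi(i)+1$ for $i\leq h$, and $\sigma(h+1)=1$. Apply the Marcus--Tardos theorem to $\sigma$, regarding each interval as the pair of its ends. Since $(a_{h+1},b_1)$ is an interval, we have $a_{h+1}<b_1$. So every $a_i$ is less than every $b_j$, and the intervals $(a_i,b_{\sigma(i)})$ with $i\leq h$ induce $H$.
\end{proof}

\begin{proposition}\label{prop:permH}
For every permutation graph $H$ there is a constant $\gamma>0$ with the following property. For every positive integer $k$, there is an interval system with clique number at most $k$ such that every $q$-colouring with $q\leq\gamma\lambda(k)$ has a monochromatic induced subgraph isomorphic to $H$.
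\end{proposition}

\begin{proof}
Let $C$ be given by Lemma~\ref{lemma:MT}, and put $\gamma=1/(2C^2)$. Let $P_w$ be the overlap graph of
\[
\{(x,w+y):x,y\in\{1,\ldots,w\}\}.
\]
These $w^2$ intervals all contain $w+\frac12$, so $P_w$ is a permutation graph. Its clique number is $w$, since the intervals of a clique have distinct left ends and the intervals $(x,w+x)$ form a clique. Take the blow-up of $\F_k$ by $P_1,\ldots,P_k$. By Lemma~\ref{lemma:blowup} it has clique number at most $k$.

Suppose that it has a $q$-colouring with no monochromatic induced $H$. We count the pairs consisting of a bundle and a colour that appears on it. By Lemma~\ref{lemma:MT}, each colour appears on at most $2Cw$ intervals of a bundle of weight $w$. So at least $w/(2C)$ colours appear on that bundle, and there are at least $W/(2C)$ pairs.

On the other hand, choosing one interval of a given colour from each bundle on which it appears gives a monochromatic induced subgraph isomorphic to the overlap graph of the corresponding members of $\F_k$. By Lemma~\ref{lemma:MT}, each colour therefore appears on at most $Cn$ bundles. Hence $qCn\geq W/(2C)$, and \eqref{eq:weight} gives $q>\gamma\lambda(k)$.
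\end{proof}

Two smaller gaps remain. For permutation graphs, the coefficient of $\ln\omega$ in the second term is only known to lie between $1$ and $4/\ln2$. For perfect graphs, we do not know whether fewer than $\omega$ parts suffice when $\omega$ is large.

\end{document}
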